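\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Int}{int}

\title{On wrapping numbers of ribbon concordant links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the wrapping number of a link in the solid torus is monotone under ribbon concordance. We deduce this from a theorem on ribbon rational homology cobordisms, which replaces an orientable surface in the outgoing end by surfaces of no higher genus, with the same boundary, in the incoming end.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The \textit{wrapping number} of a link $L$ in the solid torus $V$ is the least number of points in which a meridian disk of $V$ meets $L$ transversely. More generally, for $g\geq 0$, we denote by $w_g(L)$ the least number of points in which $L$ meets a connected orientable surface of genus at most $g$, properly embedded in $V$, transverse to $L$ and bounded by one meridian of $V$. So, the wrapping number is $w_0(L)$.\\

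A \textit{ribbon concordance} from a link $L_-$ to a link $L_+$ in a 3-manifold $M$ is a collection of disjoint smooth annuli in $M\times[0,1]$, joining $L_-\times\{0\}$ to $L_+\times\{1\}$, on which the projection to $[0,1]$ is a Morse function with no local maxima. When there is one, we write $L_-\leq L_+$. This relation was introduced by Gordon \cite{Go}, and Agol \cite{Ag} proved that it is a partial order on knots in $S^3$. One expects $L_-$ to be simpler than $L_+$, and Problem 1.53 of the K3 list \cite{K3} asks which invariants are monotone under ribbon concordance (see also \cite{IPT}).\\

For invariants defined by surfaces, the known answers concern the Euler characteristic. Gabai \cite{Ga} and Scharlemann \cite{Sc} proved that the genus of knots is superadditive under band sum, and Zemke \cite{Ze} proved that it is monotone under every ribbon concordance. Later, Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} compared the Floer homologies and the Thurston norms of the two ends of a ribbon homology cobordism. However, a norm allows points of intersection to be traded for genus. For instance, Xie and Zhang \cite{XZ} showed that annular instanton homology detects the minimum of $2g+w_g(L)$ over all $g$. For the $k$-th iterate of the Whitehead pattern this minimum is $2$, while the wrapping number is $2^k$.\\

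Another approach is through quantum invariants. Hoste and Przytycki \cite{HP} conjectured that the Kauffman bracket detects the wrapping number, which Ren \cite{Re} recently disproved. Grigsby's weaker conjecture, that annular Khovanov homology detects it, has been verified for several families of links \cite{Ma,DZ}. As ribbon concordances induce injections on Khovanov homology \cite{LZ}, her conjecture predicts that the wrapping number is monotone. To our knowledge, this prediction had not been established. In this paper we prove it, together with its analogue in every genus.

\begin{theorem}\label{thm1}
Let $L_-$ and $L_+$ be links in the solid torus. If $L_-\leq L_+$, then $w_g(L_-)\leq w_g(L_+)$ for every $g\geq 0$. In particular, the wrapping number of $L_-$ is at most that of $L_+$.
\end{theorem}

This is a consequence of a theorem on cobordisms, for which we recall the terminology of \cite{DLVW}. Let $Y_-$ be a compact connected oriented 3-manifold. A \textit{ribbon rational homology cobordism} from $Y_-$ to $Y_+$ is an oriented 4-manifold $W$, with $H_*(W,Y_-;\Q)=0$, obtained from $Y_-\times[0,1]$ by attaching 1-handles and then 2-handles along the interior of the top. Here $Y_-=Y_-\times\{0\}$, and $Y_+$ is the resulting top. The product $\partial Y_-\times[0,1]$ identifies $\partial Y_-$ with $\partial Y_+$.

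\begin{theorem}\label{thm2}
Let $W$ be a ribbon rational homology cobordism from $Y_-$ to $Y_+$, and let $P$ be a connected orientable surface of genus $g$ properly embedded in $Y_+$. Then there are connected orientable surfaces $S_1,\ldots,S_m$, each properly embedded in $Y_-$ and of genus at most $g$, such that $\partial P$ is the disjoint union of $\partial S_1,\ldots,\partial S_m$ and
$$[S_1]+\cdots+[S_m]=[P]\quad\text{in } H_2(W,\partial Y_-\times[0,1];\Z/2).$$
\end{theorem}

Distinct surfaces $S_i$ are allowed to meet in their interiors. When $P$ is a Seifert surface of a knot, the surface $S_i$ that contains $\partial P$ is also a Seifert surface. So, we obtain a proof of Zemke's genus inequality that uses neither Floer homology nor sutured manifolds.

We also have the following consequence for the bridge number $b$. For a knot $J$ in $V$, we denote by $J(K)$ the satellite with pattern $J$ and companion $K$.

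\begin{corollary}\label{cor}
For each knot $J_-$ in $V$ there is a constant $\kappa$ such that $b(J_-(K))\leq b(J_+(K))+\kappa$, for every knot $J_+\geq J_-$ in $V$ and every non-trivial knot $K$.
\end{corollary}

We do not know whether the bridge number itself is monotone under ribbon concordance.

The proof of Theorem \ref{thm2} is a tower argument, as in the proofs of Dehn's lemma by Papakyriakopoulos \cite{Pa} and by Shapiro and Whitehead \cite{SW}. We use infinite cyclic covers, and the fact that they preserve the independence of a system of relators, an idea that comes from Howie's work on equations over locally indicable groups \cite{Ho}. The additional step here is that, in each cover, we undo the surgeries that the lifted surface does not meet.

\bigskip

In Section \ref{section:wrapping} we deduce Theorem \ref{thm1} and Corollary \ref{cor} from Theorem \ref{thm2}, which we prove in Section \ref{section:surfaces}. Surfaces are compact, and $|X|$ denotes the number of components of $X$.

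\section{Wrapping numbers under ribbon concordance}\label{section:wrapping}

In this section we prove Theorem \ref{thm1} and Corollary \ref{cor}, assuming Theorem \ref{thm2}.

Let $A$ be a ribbon concordance from $L_-$ to $L_+$. Denote by $W$ its exterior in $V\times[0,1]$, and by $Y_\pm$ the exterior of $L_\pm$ in $V$. Then $W$ is obtained from $Y_-\times[0,1]$ by attaching a 1-handle for each minimum of $A$ and a 2-handle for each saddle \cite{Go}. The manifold $V\times[0,1]$, a tubular neighborhood of $A$ and the frontier of this neighborhood all deformation retract to their intersections with $V\times\{0\}$. So, $H_*(W,Y_-)=0$ by the Mayer--Vietoris sequence, and Theorem \ref{thm2} applies to $W$. The identification of $\partial Y_+$ with $\partial Y_-$ is the identity on $\partial V$, and takes meridians of $L_+$ to meridians of $L_-$.

Consider a surface $D$ realizing $w_g(L_+)$, and let $P=D\cap Y_+$. The boundary of $P$ consists of $\partial D$ and $w_g(L_+)$ meridians of $L_+$. Among the surfaces given by Theorem \ref{thm2}, let $S$ be the one containing $\partial D$. It has genus at most $g$, and its remaining boundary consists of at most $w_g(L_+)$ meridians of $L_-$. By capping these with disjoint meridian disks of $L_-$, we obtain a connected orientable surface in $V$, of genus at most $g$ and bounded by $\partial D$, that meets $L_-$ in at most $w_g(L_+)$ points. This proves Theorem \ref{thm1}.\\

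The same argument applies in two other settings. For links in $S^3$, the least number of points in which a Seifert surface of genus at most $g$ for the first component meets the other components is monotone, even though the knot type of the first component may change. For links in $S^1\times S^2$, the least number of points of intersection with a non-separating sphere is monotone. In this case the surfaces $S_i$ cap off to spheres whose classes add up to the generator of $H_2(S^1\times S^2;\Z/2)$, so one of them is non-separating.\\

We now prove Corollary \ref{cor}. Let $w=w_0(J_-)$. Cutting $V$ along a meridian disk that meets $J_-$ in $w$ points, we obtain a tangle in $D^2\times[0,1]$. Let $\kappa$ be its number of local maxima in some Morse position. The satellite $J_-(K)$ is obtained from $w$ parallel copies of a minimal bridge position of $K$ by inserting this tangle, and some full twists, along a vertical segment. Hence, $b(J_-(K))\leq w\,b(K)+\kappa$. On the other hand, Schubert \cite{Sb} (see also \cite{Su}) proved that $b(J(K))\geq w_0(J)\,b(K)$ for every pattern $J$ and every non-trivial knot $K$. From Theorem \ref{thm1}, we then have
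$$b(J_-(K))\leq w\,b(K)+\kappa\leq w_0(J_+)\,b(K)+\kappa\leq b(J_+(K))+\kappa.$$

\section{Surfaces in the ends of a ribbon homology cobordism}\label{section:surfaces}

In this section we prove Theorem \ref{thm2}.

By a \textit{$g$-family} in a 3-manifold we mean a finite collection of connected orientable properly embedded surfaces, each of genus at most $g$, with pairwise disjoint boundaries. The \textit{boundary} of the family is the union of these boundaries. Its \textit{class} is the sum of the classes of its members, in mod 2 homology relative to the boundary of the family. We start by showing that $g$-families can be brought down from infinite cyclic covers.

\begin{lemma}\label{lemma:double_curves}
Let $S$ be a connected orientable surface of genus at most $g$, and $M$ an orientable 3-manifold. Let $f\colon S\to M$ be a proper self-transverse immersion, injective on $\partial S$ and without triple points. Then there is a $g$-family in $M$ with boundary $f(\partial S)$ and class $f_*[S]$.
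\end{lemma}
\begin{proof}
The double points of $f$ form finitely many disjoint circles, and we proceed by induction on their number. If there are none, $f(S)$ is the required family. Otherwise, let $\delta$ be one of them, and orient $\delta$, $S$ and $M$. A small disk transverse to $\delta$ is cut by $f(S)$ into four quadrants, exactly one of which lies on the positive side of both sheets. The monodromy around $\delta$ rotates the quadrants and preserves this one, so it is trivial. Hence, $f^{-1}(\delta)$ consists of two disjoint curves $\delta_1$ and $\delta_2$, each mapped homeomorphically to $\delta$.

Cut $S$ along $\delta_1\cup\delta_2$. There are two ways of gluing the two copies of $\delta_1$ to the two copies of $\delta_2$ using $f$, and they correspond to the two ways of smoothing $f(S)$ along $\delta$. One of them respects the orientation of $S$. Either one gives an immersed surface $S'$ with fewer double curves and with the same boundary, Euler characteristic and mod 2 class. It suffices to choose the gluing so that every component of $S'$ is orientable and has genus at most $g$, as we can then apply the induction hypothesis to each component separately.\\

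\noindent {\bf Case 1:} Both $\delta_1$ and $\delta_2$ separate $S$.

Then $S$ is cut into three pieces $A_1$, $B$ and $A_2$, where $A_i$ meets $B$ along $\delta_i$. We choose the gluing that attaches $A_1$ to $B$ along $\delta_2$, and $A_2$ to $B$ along $\delta_1$. The surface $S'$ is connected, and both gluing curves separate it. So, $S'$ is orientable and has the same genus as $S$.\\

\noindent {\bf Case 2:} One of $\delta_1$, $\delta_2$ does not separate $S$.

We choose the gluing that respects the orientation. If $S'$ is connected, it has the same genus as $S$. Suppose it is disconnected. As $S$ is cut into at most two pieces, there are exactly two, $A$ and $B$, and each is glued to itself. So, each contains one copy of $\delta_1$ and one copy of $\delta_2$. If $a$ and $b$ are the genera of $A$ and $B$, then $S$ has genus $a+b+1$, and the components of $S'$ have genera $a+1$ and $b+1$. Both are at most $g$.
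\end{proof}

\begin{lemma}\label{lemma:descent}
Let $p\colon\widetilde M\to M$ be an infinite cyclic cover of an orientable 3-manifold, and $\mathcal S$ a $g$-family in $\widetilde M$ on whose boundary $p$ is injective. Then there is a $g$-family in $M$ whose boundary and class are the images of those of $\mathcal S$.
\end{lemma}
\begin{proof}
We first prove the same statement for a double cover. Let $S$ be a member of $\mathcal S$. After a small perturbation relative to $\partial S$, the immersion $p|_S$ is self-transverse and still lifts to an embedding. As the cover has two sheets, there are no triple points. We apply Lemma \ref{lemma:double_curves} to each member, and collect the resulting families.

Now let $p$ be infinite cyclic. As the members of $\mathcal S$ are compact, for large $k$ each of them projects injectively to the intermediate cover of $M$ of degree $2^k$. This cover is a composition of $k$ double covers, and the lemma follows.
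\end{proof}

We now describe the objects from which the tower is built. A \textit{surgery system} is a triple $(N,C,F)$, where $N$ is an orientable 3-manifold, not necessarily compact, in which a copy of $P$ is properly embedded, and
\begin{enumerate}
\item $C$ is a union of finitely many disjoint solid tori in $\Int N$, each meeting $P$ in a non-empty collection of meridian disks;
\item $F$ is a planar surface without closed components, possibly disconnected, properly embedded in $N-\Int C$ and transverse to $P$, and each component of $\partial F$ is a longitude of a component of $C$;
\item the boundary map $H_2(F,\partial F;\Q)\to H_1(C;\Q)$ is surjective.
\end{enumerate}
Here a longitude is any curve on the boundary of a solid torus that is isotopic in it to the core, and we allow $C$ and $F$ to be empty. By (3), every component of $\partial C$ contains a curve of $\partial F$. To \textit{refill} a component of $C$ is to replace it by a solid torus in which these curves bound meridian disks. We denote by $N^*$ the result of refilling all the components of $C$, and by $N\cup N^*$ the union of $N$ and $N^*$ along $N-\Int C$. Note that $\partial N^*=\partial N$.

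A \textit{solution} of the system is a $g$-family in $N^*$, with boundary $\partial P$, whose class in $H_2(N\cup N^*,\partial P;\Z/2)$ is $[P]$. The \textit{complexity} of the system is the triple of non-negative integers
$$\big(\,|P\cap C|-|C|,\ \ |\partial F|-|F|,\ \ |P\cap F|\,\big),$$
and we order these triples lexicographically.

By (1) and (2), the compact polyhedron $Z=P\cup C\cup F$ is connected. We say that the system is \textit{reduced} if $N$ is a regular neighborhood of $Z$. Replacing $N$ by such a neighborhood gives a reduced system with the same complexity, and a solution of the new system is a solution of the original one.

\begin{lemma}\label{lemma:top}
A reduced system for which $H_1(P;\Q)\to H_1(N;\Q)$ is surjective has a solution.
\end{lemma}
\begin{proof}
Every loop in $P$ can be pushed off $P$, so the intersection number with $P$ vanishes on $H_1(N;\Q)$. As $P$ is connected, it separates $N$ into two pieces $N_1$ and $N_2$. Let $R_i=N_i\cap\partial N$. Each $R_i$ is an orientable surface, possibly disconnected, with boundary $\partial P$, and $N_i$ is a homology from $R_i$ to $P$ relative to $\partial P$.

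Let $\widehat N$ be obtained from $N$ by attaching a 2-handle along each component of $\partial P$. Then $H_1(\widehat N;\Q)$ is a quotient of $H_1(P;\Q)$ in which the boundary curves of $P$ vanish, so it has dimension at most $2g$. For a compact orientable 3-manifold, the image of the first rational homology of the boundary in that of the manifold has half the dimension of the former (\cite{Ha}, Lemma 3.5). Hence, the genera of the components of $\partial\widehat N$ add up to at most $2g$.

The surface $\partial\widehat N$ is the disjoint union of $R_1$ and $R_2$, with their boundaries capped by disks. So, for one of them, say $R_1$, the genera of the components add up to at most $g$. We push the interior of $R_1$ into a collar of $\partial N$ disjoint from $C$. Its components then form a $g$-family in $N-\Int C\subset N^*$, which is a solution.
\end{proof}

Suppose now that $(N,C,F)$ is a reduced system for which the map $H_1(P;\Q)\to H_1(N;\Q)$ is not surjective. Then there is an epimorphism $\varphi\colon\pi_1(N)\to\Z$ that vanishes on $\pi_1(P)$. Let $p\colon\widetilde N\to N$ be the corresponding cover, and $t$ a generator of its group of deck transformations. By (3), the cores of $C$ are rationally null-homologous in $N$, so $\varphi$ vanishes on them. It also vanishes on each component of $F$, since the first homology of a planar surface is generated by its boundary curves. Hence, $P$ and the components of $C$ and of $F$ lift homeomorphically to $\widetilde N$.

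We fix one lift of $P$, which we still denote by $P$. Let $C'$ be the union of the finitely many components of $p^{-1}(C)$ that meet it. Let $N'$ be obtained from $\widetilde N$ by refilling all the other components of $p^{-1}(C)$, along the lifts of $\partial F$. Finally, consider the finitely many components of $p^{-1}(F)$ that meet $C'$. We cap those of their boundary curves that are not on $C'$ with disjoint meridian disks of the refilled solid tori, and denote the resulting planar surface by $F'$.

\begin{lemma}\label{lemma:system}
The triple $(N',C',F')$ is a surgery system.
\end{lemma}
\begin{proof}
Conditions (1) and (2) hold by construction. For (3), choose oriented lifts $c_1,\ldots,c_r$ of the cores of $C$ and $F_1,\ldots,F_s$ of the components of $F$. In $H_1(p^{-1}(C);\Q)$, which has basis $\{t^kc_i\}$, we have
$$[\partial F_j]=\sum_i a_{ij}(t)\,c_i,\qquad a_{ij}(t)\in\Q[t,t^{-1}].$$
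Condition (3) for $(N,C,F)$ says that the rows of the matrix $(a_{ij}(1))$ are linearly independent.

Suppose that (3) fails for $(N',C',F')$. Then some non-zero linear functional $u$ on $H_1(C';\Q)$ vanishes on the boundary of each component of $F'$. Extend $u$ by zero on the cores $t^kc_i$ that are not in $C'$. It then vanishes on $t^l[\partial F_j]$ for all $l$ and $j$. Consider the Laurent polynomials $u_i(t)=\sum_k u(t^kc_i)\,t^{-k}$, which are not all zero. The coefficient of $t^{-l}$ in $\sum_i u_i(t)a_{ij}(t)$ is $u(t^l[\partial F_j])$, and so
$$\sum_i u_i(t)\,a_{ij}(t)=0\qquad\text{for all } j.$$
We divide by the highest power of $t-1$ that divides all the $u_i(t)$, and set $t=1$. This gives a non-trivial relation among the rows of $(a_{ij}(1))$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:complexity}
The complexity of $(N',C',F')$ is smaller than that of $(N,C,F)$.
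\end{lemma}
\begin{proof}
We have $|P\cap C'|=|P\cap C|$. As every component of $C$ meets $P$, it has at least one lift in $C'$. So, the first entry of the complexity decreases, unless each component of $C$ has exactly one lift in $C'$. Assume this is the case.

Then $p$ maps $C'$ homeomorphically to $C$, and $\partial F'$ homeomorphically to $\partial F$. As every component of $F$ has boundary, it has at least one lift that meets $C'$. So, the second entry decreases, unless each component of $F$ has exactly one such lift. Assume this is also the case.

Then that lift contains the lifts to $C'$ of all the boundary curves of the component. Hence, no caps were added, and $p$ maps $F'$ homeomorphically to $F$. It follows that $p$ maps $P\cap F'$ homeomorphically to a union of components of $P\cap F$. So, the third entry decreases, unless this union is all of $P\cap F$.

In this last situation, the inverses of the restrictions of $p$ to $P$, $C'$ and $F'$ agree on $P\cap C$, $C\cap F$ and $P\cap F$. So, they define a continuous section of $p$ over $Z$. Then $\varphi$ vanishes on $\pi_1(Z)=\pi_1(N)$, a contradiction.
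\end{proof}

\begin{lemma}\label{lemma:solution}
Every surgery system has a solution.
\end{lemma}
\begin{proof}
We proceed by induction on the complexity, and we may assume that the system $(N,C,F)$ is reduced. If Lemma \ref{lemma:top} does not apply, we construct $(N',C',F')$ as above. By Lemmas \ref{lemma:system} and \ref{lemma:complexity} and the induction hypothesis, it has a solution $\mathcal S$.

The manifold $(N')^*$ is obtained from $\widetilde N$ by refilling all the components of $p^{-1}(C)$. Each of their boundary tori projects homeomorphically, so $p$ extends over the new solid tori. We obtain a map $N'\cup(N')^*\to N\cup N^*$ that is the identity on $P$ and restricts to an infinite cyclic cover $(N')^*\to N^*$. By Lemma \ref{lemma:descent}, there is a $g$-family in $N^*$ with boundary $\partial P$ whose class is the image of the class of $\mathcal S$. In $H_2(N\cup N^*,\partial P;\Z/2)$ this image is $[P]$, so the family is a solution.
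\end{proof}

We return to the cobordism $W$. Let $Y_0$ be the top of $Y_-\times[0,1]$ after the 1-handles are attached. It contains the belt spheres $\Sigma_1,\ldots,\Sigma_n$ of the 1-handles and the attaching circles of the 2-handles, whose attaching regions we take to meet the spheres in meridian disks. As $H_*(W,Y_-;\Q)=0$, there are $n$ attaching circles $\ell_1,\ldots,\ell_n$, and the matrix of intersection numbers $(\ell_i\cdot\Sigma_j)$ is invertible over $\Q$.

The manifold $Y_+$ is obtained from $Y_0$ by replacing the attaching region around each $\ell_i$ by a solid torus $C_i$, for which the meridians of $\ell_i$ are longitudes. After an isotopy relative to its boundary, $P$ meets each $C_i$ in meridian disks, possibly none, and is transverse to what remains of the spheres $\Sigma_j$. Let $I$ be the set of indices $i$ such that $P$ meets $C_i$. Let $N$ be obtained from $Y_0$ by performing only the surgeries with $i\in I$, and let $C=\bigcup_{i\in I}C_i$. Then $P$ is properly embedded in $N$. Let $F$ be obtained from $\Sigma_1\cup\cdots\cup\Sigma_n$ by removing the interiors of the attaching regions with $i\in I$, and discarding the closed components.

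Up to signs, the matrix of $H_2(F,\partial F;\Q)\to H_1(C;\Q)$ consists of the rows of $(\ell_i\cdot\Sigma_j)$ with $i\in I$, with some zero columns deleted. These rows are independent. Hence, $(N,C,F)$ is a surgery system, with $N^*=Y_0$ and $N\cup N^*\subset Y_+\cup Y_0\subset W$. By Lemma \ref{lemma:solution}, there is a $g$-family in $Y_0$ with boundary $\partial P$ whose class in $H_2(W,\partial P;\Z/2)$ is $[P]$.

Let $S$ be a member of this family, which we take transverse to the spheres $\Sigma_j$. We repeatedly compress $S$ along innermost disks of these spheres, keeping all the resulting components, until it is disjoint from them. The components are orientable and have genus at most $g$, and together they have the same boundary and class as $S$. They can now be isotoped off the 1-handles, into $Y_-\times\{1\}$, and then moved along the product to $Y_-$. Doing this for each member of the family, we obtain the surfaces $S_1,\ldots,S_m$ of Theorem \ref{thm2}.

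\end{document}
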